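\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ep}{\varepsilon}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\HE}{\mathcal{H}_{\rm e}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\He}{H_{\rm e}}
\newcommand{\Hd}{H^\ep_{\rm diag}}
\newcommand{\HBO}{H^\ep_{\rm BO}}
\newcommand{\Aext}{A_{\rm ext}}
\newcommand{\Ageo}{A_{\rm geo}}
\newcommand{\Cb}{C_{\rm b}}
\newcommand{\hp}{\hat p}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\title{A Short Proof of Adiabatic Decoupling in\\
Time-Dependent Born-Oppenheimer Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
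\maketitle

\begin{abstract}
We give short, self-contained proofs of the two theorems of Spohn and Teufel
on molecular dynamics: the adiabatic decoupling of a globally isolated group
of bands, and the Born-Oppenheimer approximation, with Berry connection, for a
locally isolated band up to the classical exit time. The hypotheses and error
bounds are the original ones. Each theorem comes from one explicit bounded
operator which almost intertwines the two evolutions. The local result needs
no auxiliary cutoffs and no theorem from pseudodifferential calculus.
Egorov's theorem is a special case of the argument instead of an input.
\end{abstract}

\section{Introduction}

The nuclei of a molecule, of mass $M$, are much heavier than its electrons, of
mass $m_{\rm e}$. Ever since Born and Oppenheimer \cite{BO} this disparity has
been the basis of molecular theory. With $\ep=\sqrt{m_{\rm e}/M}$, the
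Hamiltonian in atomic units reads
\begin{equation}\label{H}
H^\ep=\frac{\ep^2}{2}\big(-i\nabla_X+\Aext(X)\big)^2+\He(X)\,,
\end{equation}
where $X\in\R^n$ lists the positions of the nuclei, $\Aext$ is an external
vector potential, and $\He(X)$ governs the electrons when the nuclei are held
at $X$. The nuclei need a time of order $1/\ep$ to move appreciably, so the
object of interest is $e^{-iH^\ep t/\ep}$. One expects that electrons prepared
in an isolated eigenstate $\chi(X)$ of $\He(X)$ stay there, and that the
eigenvalue $E(X)$ serves as a potential for the nuclei.

Hagedorn \cite{Ha} proved this for nuclei in a coherent state. Spohn and
Teufel \cite{ST} treated general wave functions in two theorems, both with an
error of order $\ep$. The first says that a group of bands which is isolated
for all $X$ decouples from the remaining spectrum. The second concerns a
simple eigenvalue which is isolated only over a region $\Lambda$. It reduces
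the dynamics to a Schr\"odinger equation for the nuclei, for as long as the
classical flow $\Phi^t$ keeps them inside $\Lambda$.

The proof of the global theorem in \cite{ST} adapts Kato's integration by
parts \cite{Ka}, with a differential operator as corrector. It is presented
again in the books \cite{Te,Lu}, and Teufel and Wachsmuth \cite{TW} streamlined
it for an isolated eigenvalue without vector potential. For the local theorem,
\cite{ST} runs the global argument a second time, now with four nested cutoffs
in position, a localized diagonal Hamiltonian and a pseudodifferential cutoff
in energy. The resulting errors are controlled by Egorov's theorem and the
symbol calculus. Expansions to all orders were obtained from almost invariant
projections \cite{MS1,NS,PST1}, also under a local gap condition
\cite{MS2,FLR}. These works go much further, and they rest on the calculus of
matrix- or operator-valued symbols.

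We return to the two first order theorems. In each case we write down a
bounded operator which intertwines the two Schr\"odinger equations up to
$O(\ep^2)$. For globally isolated bands it is
\begin{equation}\label{Jglob}
(J\psi)(X)=\psi(X)-\sum_{j=1}^nF_j(X)\big(\psi(X+\ep^2e_j)-\psi(X)\big)\,,
\end{equation}
where $F=(F_1,\dots,F_n)$ solves the usual commutator equation of adiabatic
theory. A finite difference has taken the place of the derivative. Therefore
$J$ preserves the domain of $H^\ep$, and the commutator of $H^\ep$ with the
difference is found just by shifting coefficients. In particular one
derivative of $\Aext$ suffices, whereas $[H^\ep,\nabla_X]$ involves two.

For a locally isolated band, let $a(q,p)$ be the phase space function which
localizes the initial state. We take
\begin{equation}\label{Jloc}
J_t=\Op\Big((a\circ\Phi^{-t})\,\big(1+i\ep\,p\cdot F\big)\chi\Big)\,,
\end{equation}
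quantized with the positions to the left of the momenta. Until the exit time,
every function in the range of $J_t$ vanishes identically outside $\Lambda$
and has bounded kinetic energy. Thus there is no flux through
$\partial\Lambda$ to estimate and nothing to cut off. A single Taylor expansion
gives the adiabatic decoupling, the Berry connection and the classical
transport. The global theorem is not used.

The mechanism behind both formulas is still Kato's, and their ingredients are
known. The contour integral for $F$ is that of Avron, Seiler and Yaffe
\cite{ASY}. Closest to (\ref{Jloc}) are the operator separation of variables
of Belov, Dobrokhotov and Tudorovskiy \cite{BDT}, who construct formal
asymptotic solutions from an intertwining symbol in the same ordering, and the
computation of the first order correction to $\chi$ by Panati, Spohn and
Teufel \cite{PST2}. Transporting a symbol along the flow is the standard way
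to prove Egorov's theorem \cite{Ro}, and difference quotients are a classical
device in elliptic regularity \cite{Ni}. Our contribution is the choice of
(\ref{Jglob}) and (\ref{Jloc}), after which the estimates become elementary.

The two theorems are stated in Section 2. In Section 3 we formulate a
semiclassical propagation formula and show that it implies the local theorem.
Section 4 proves the global theorem and this formula. No result of \cite{ST}
is used.

\section{Main results}

The setting is that of \cite{ST}. Throughout, $0<\ep\le1$ and constants do not
depend on $\ep$. By $\Cb^k$ we mean the $C^k$ functions which are bounded
together with their derivatives up to order $k$.

Let $\HE$ be a separable Hilbert space and $\HH=L^2(\R^n,\HE)$. We suppose that
\[
\He(X)=H_{\rm e0}+H_{\rm e1}(X)\,.
\]
Here $H_{\rm e0}$ is a self-adjoint operator on $\HE$, bounded below, whose
domain $\DD$ carries the graph norm, and $H_{\rm e1}:\R^n\to\LL(\HE)$ is a
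bounded continuous function with self-adjoint values. For
$\Aext\in\Cb^1(\R^n,\R^n)$ the operator (\ref{H}) is self-adjoint on
$D(H^\ep)=W^2(\R^n,\HE)\cap L^2(\R^n,\DD)$, with $W^2$ the Sobolev space of
order two. Over an open set $\Lambda\subseteq\R^n$ we impose smoothness and a
gap.

\begin{itemize}
\item[{\bf H$_k$}] {\em $H_{\rm e1}\in\Cb^k(\Lambda,\LL(\HE))$.}
\item[{\bf S}] {\em There are $d>0$ and $f_\pm\in\Cb(\Lambda,\R)$ such that,
for $X\in\Lambda$, the set
$\sigma_*(X):=\sigma(\He(X))\cap[f_-(X),f_+(X)]$ is nonempty and lies in
$[f_-(X)+d,f_+(X)-d]$.}
\end{itemize}

We write $P(X)$ for the spectral projection of $\He(X)$ belonging to
$\sigma_*(X)$, and $P^\perp=1-P$. A function of $X$ and the operator of
multiplication by it are denoted by the same letter.

\medskip\noindent{\em (i) Globally isolated bands}\smallskip

Here $\Lambda=\R^n$, and $\sigma_*(X)$ may contain crossings or continuous
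spectrum. Put
\[
\Hd=PH^\ep P+P^\perp H^\ep P^\perp,\qquad
\|\psi\|_{W^{2,\ep}}=\|\ep^2\Delta_X\psi\|+\|\psi\|\,.
\]

\begin{theorem}[{\cite[Theorem 1]{ST}}]\label{TG}
Let {\bf H$_3$} and {\bf S} hold with $\Lambda=\R^n$. The operator $\Hd$ with
domain $D(H^\ep)$ is self-adjoint, and for some $C<\infty$
\begin{align}
\big\|\big(e^{-iH^\ep t/\ep}-e^{-i\Hd t/\ep}\big)\psi\big\|
&\le C\,\ep\,(1+|t|)^3\,\|\psi\|_{W^{2,\ep}}\,,\label{TG1}\\
\big\|\big(e^{-iH^\ep t/\ep}-e^{-i\Hd t/\ep}\big)
\mathbf{1}_{(-\infty,\mathcal E]}(H^\ep)\big\|
&\le C\,\ep\,(1+|\mathcal E|)\,(1+|t|)\label{TG2}
\end{align}
whenever $t,\mathcal E\in\R$ and $\psi\in W^2(\R^n,\HE)$.
\end{theorem}

\noindent{\em (ii) Locally isolated bands}\smallskip

Now $\Lambda$ is any open set and $\sigma_*(X)=\{E(X)\}$ is a simple
eigenvalue. As in \cite{ST}, a normalized eigenvector
$\chi\in\Cb^\infty(\Lambda,\HE)$ is part of the data. It determines the Berry
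connection $\Ageo=-i\langle\chi,\nabla\chi\rangle$ and the contraction
$\UU:\HH\to L^2(\R^n)$ with
\[
(\UU\psi)(X)=\langle\chi(X),\psi(X)\rangle\,,\qquad
(\UU^*\phi)(X)=\phi(X)\chi(X)\qquad(X\in\Lambda)\,,
\]
both functions being zero outside $\Lambda$. For $S\subseteq\R^m$ and
$\delta>0$, let $S-\delta$ be the closed set of points at distance at least
$\delta$ from $\R^m\setminus S$. Fix $\delta>0$, continue $E$ and $\Ageo$ in
any way from $\Lambda-\delta/5$ to real $\Cb^\infty$ functions on $\R^n$, and
define on $W^2(\R^n)$
\[
\HBO=\frac{\ep^2}{2}\big(-i\nabla_X+\Aext+\Ageo\big)^2+E\,.
\]
The associated classical flow $\Phi^t$ on $Z=\R^n_q\times\R^n_p$ is generated
by the vector field
\[
L=p\cdot\nabla_q-\nabla E(q)\cdot\nabla_p\,.
\]

Let $\Gamma\subseteq(\Lambda-\delta)\times\R^n$. We denote by
$I^\delta_{\max}(\Gamma,\Lambda)$ the largest interval containing $0$ on which
$\Phi^t(\Gamma)\subseteq(\Lambda-\delta)\times\R^n$. It is closed because
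$\Lambda-\delta$ is, so it includes the first hitting times if they are
finite. For $\alpha>0$ an {\em approximate projection} on $\Gamma$ is an
operator
\[
P^\alpha_\Gamma=\UU^*\,\zeta\,a^{\rm W,\ep}\,\UU\,.
\]
Here $\zeta\in\Cb^\infty(\R^n)$ equals $1$ on $\Lambda-\delta$ and $0$ off
$\Lambda$, the function $a\in\Cb^\infty(Z)$ equals $1$ on $\Gamma-\alpha$ and
$0$ off $\Gamma$, and $a^{\rm W,\ep}$ is its Weyl
quantization,\footnote{The exponent is printed with the opposite sign in the
arXiv version of \cite{ST}. We use the standard sign, which quantizes $p$ as
$-i\ep\nabla$ and is the one consistent with the flow $\Phi^t$ used there.}
\begin{equation}\label{Weyl}
(a^{\rm W,\ep}\phi)(X)=(2\pi)^{-n}\int dY\,dk\;
a\Big(\frac{X+Y}{2},\ep k\Big)\,e^{i(X-Y)\cdot k}\,\phi(Y)\,.
\end{equation}

\begin{theorem}[{\cite[Theorem 4]{ST}}]\label{TL}
Let {\bf H$_\infty$} and {\bf S} hold on $\Lambda$, with $E$ and $\chi$ as
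above. Suppose that $|p|$ is bounded on
$\Gamma\subseteq(\Lambda-\delta)\times\R^n$. If $P^\alpha_\Gamma$ is an
approximate projection and $I\subseteq I^\delta_{\max}(\Gamma,\Lambda)$ is a
bounded interval, then for some $C<\infty$
\begin{equation}\label{TL1}
\sup_{t\in I}\,\big\|\big(e^{-iH^\ep t/\ep}-\UU^*e^{-i\HBO t/\ep}\,\UU\big)
P^\alpha_\Gamma\big\|\le C\,\ep\,.
\end{equation}
\end{theorem}

Neither $\Lambda$ nor $\Gamma$ has to be bounded, $H_{\rm e1}$ is merely
continuous outside $\Lambda$, and $\Aext$ is only assumed to be in $\Cb^1$.

\section{Semiclassics for a single band}

By a {\em symbol} we mean a function $b\in\Cb^\infty(Z)$, with values in $\C$
or in $\DD$, which vanishes for $|p|\ge\rho$, for some $\rho<\infty$. For
$\phi\in L^2(\R^n)$ we set
\begin{equation}\label{Op}
(\Op(b)\phi)(X)=\int dy\;\check b(X,y)\,\phi(X-\ep y)\,,\qquad
\check b(X,y)=(2\pi)^{-n}\int dp\;e^{ip\cdot y}\,b(X,p)\,.
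\end{equation}
Clearly $f\Op(b)=\Op(fb)$ if $f$ depends on the position only. All our bounds
on such operators come from Minkowski's inequality,
\begin{equation}\label{Mink}
\Big\|\int dy\;k(\cdot,y)\,\phi(\cdot-\ep y)\Big\|
\le\|\phi\|\int dy\;\sup_X\|k(X,y)\|\,.
\end{equation}
Integration by parts in $p$ shows that $\check b$ and its derivatives decay
faster than any power of $|y|$, uniformly in $X$. Hence $\Op(b)=O(1)$. Here
and below $O(\ep^m)$ refers to the operator norm, and the constant depends on
a symbol only through $\rho$ and bounds on finitely many derivatives.

The substitution $Y=X-\ep y$, $p=\ep k$ brings (\ref{Weyl}) into the form
(\ref{Op}), with $\check a(X-\ep y/2,y)$ in place of $\check a(X,y)$. These
kernels differ by at most $\ep|y|\sup_X|\nabla_X\check a(X,y)|$, so
\begin{equation}\label{WeylOp}
a^{\rm W,\ep}=\Op(a)+O(\ep)\,.
\end{equation}

The next statement is proved in Section 4.2.

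\begin{proposition}\label{Prop}
In the situation of Theorem \ref{TL} put $a_t=a\circ\Phi^{-t}$. Uniformly for
$t\in I$,
\begin{equation}\label{PropE}
e^{-iH^\ep t/\ep}\,\UU^*\Op(a)=\UU^*\Op(a_t)\,e^{-i\HBO t/\ep}+O(\ep)\,.
\end{equation}
\end{proposition}

For a molecule without electrons this is Egorov's theorem.

\begin{corollary}\label{Cor}
Uniformly for $t\in I$,
\begin{equation}\label{Egorov}
e^{-i\HBO t/\ep}\Op(a)=\Op(a_t)\,e^{-i\HBO t/\ep}+O(\ep)\,.
\end{equation}
\end{corollary}

\begin{proof}
Apply Proposition \ref{Prop} to the model with $\HE=\C$, $\He(X)=E(X)$,
$\Lambda=\R^n$, $\chi=1$ and external vector potential $\Aext+\Ageo$. In this
model $\UU=1$, the flow is again $\Phi^t$, and the full and the effective
Hamiltonian both equal the given $\HBO$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TL}]
Since $a$ vanishes for $q\notin\Lambda-\delta$, we have
$\zeta\Op(a)=\UU\UU^*\Op(a)=\Op(a)$. By (\ref{WeylOp}), therefore,
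\[
P^\alpha_\Gamma=\UU^*\Op(a)\,\UU+O(\ep)\,,\qquad
\UU P^\alpha_\Gamma=\Op(a)\,\UU+O(\ep)\,.
\]
Now (\ref{PropE}) and (\ref{Egorov}) show that each of the two terms in
(\ref{TL1}) equals $\UU^*\Op(a_t)\,e^{-i\HBO t/\ep}\,\UU+O(\ep)$.
\end{proof}

\section{Proofs}

Three elementary facts serve in both cases.

\smallskip\noindent{\em Duhamel's inequality.}
Let $H_1$ and $H_2$ be self-adjoint, possibly on different spaces, and let
$J_s$ be a norm differentiable family of bounded operators with
$J_sD(H_2)\subseteq D(H_1)$. For $\psi\in D(H_2)$ put
$\psi_s=e^{-iH_2s/\ep}\psi$. The mean value inequality for
$s\mapsto e^{iH_1s/\ep}J_s\psi_s$ gives
\begin{equation}\label{Duh}
\big\|J_t\psi_t-e^{-iH_1t/\ep}J_0\psi\big\|\le\frac{|t|}{\ep}\,
\sup_s\big\|\big(H_1J_s-J_sH_2-i\ep\dot J_s\big)\psi_s\big\|\,,
\end{equation}
where $s$ runs between $0$ and $t$.

\smallskip\noindent{\em The kinetic energy.}
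With $\hp=-i\ep\nabla_X$ and $A\in\Cb^1(\R^n,\R^n)$,
\begin{equation}\label{Kin}
\tfrac12(\hp+\ep A)^2=\tfrac12\hp^2+\ep\,A\cdot\hp
+\tfrac{\ep^2}{2}\big(A^2-i\dv A\big)\,,
\end{equation}
and the last term is $O(\ep^2)$.

\smallskip\noindent{\em The commutator equation.}
Assume {\bf H$_k$} and {\bf S}. For $X\in\Lambda$ let $\gamma(X)$ be the
positively oriented circle with diameter $[f_-(X)+d/2,f_+(X)-d/2]$, and let
$R=(\He(X)-z)^{-1}$. Then $P=\frac{i}{2\pi}\oint_\gamma dz\,R$, and we define
\begin{equation}\label{F}
F_j=\frac{i}{2\pi}\oint_\gamma dz\;R\,(\partial_jP)\,R\,.
\end{equation}
For every bounded $G$ one has $[\He,RGR]=[G,R]$ on $\DD$. Hence
\begin{equation}\label{Comm}
[\He,F_j]=[\partial_jP,P]\,.
\end{equation}
The circles lie in a bounded set and keep a distance $d/2$ from the spectrum,
so on them $R$ is uniformly bounded in $\LL(\HE,\DD)$. As $f_\pm$ are
continuous, Cauchy's theorem lets us hold the circle fixed near any given $X$.
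Differentiating under the integrals, with
$\partial_jR=-R(\partial_jH_{\rm e1})R$, we get
\begin{equation}\label{Reg}
P\in\Cb^k(\Lambda,\LL(\HE,\DD))\,,\qquad
F_j\in\Cb^{k-1}(\Lambda,\LL(\HE,\DD))\,.
\end{equation}

\subsection{Globally isolated bands}

We prove Theorem \ref{TG}. Write $H=H^\ep$, $K=\frac12(\hp+\ep\Aext)^2$ and
$\|\psi\|_k=\|(1+\hp^2)^{k/2}\psi\|$. Then
$\|\psi\|_2\le\|\psi\|_{W^{2,\ep}}$ and
$\|\psi\|_1^2\le\|\psi\|\,\|\psi\|_2$. An operator $S$ is called $O_k(\ep^m)$
if $\|S\psi\|\le C\ep^m\|\psi\|_k$ on $D(H)$. For $\psi\in D(H)$,
\begin{equation}\label{Ell}
\|\psi\|_2\le C\big(\|K\psi\|+\|\psi\|\big)\le C'\big(\|H\psi\|+\|\psi\|\big)\,.
\end{equation}
The first inequality holds because $K-\frac12\hp^2=O_1(\ep)$ by (\ref{Kin}).
For the second, note that $K$ and $H_{\rm e0}+c$ are nonnegative for large $c$
and act on different tensor factors, so that
$\|K\psi\|\le\|(K+H_{\rm e0}+c)\psi\|$.

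For $G\in\Cb^2(\R^n,\LL(\HE))$ the Leibniz rule gives
\begin{equation}\label{KG}
[K,G]=-i\ep\,\nabla G\cdot(\hp+\ep\Aext)-\tfrac{\ep^2}{2}\Delta G=O_1(\ep)\,.
\end{equation}
By (\ref{Reg}), $P$ and $F_j$ preserve $D(H)$. Since $P$ commutes with $\He$,
\begin{equation}\label{V}
V:=H-\Hd=\big[[K,P],P\big]=-i\ep\,[\nabla P,P]\cdot\hp+O_0(\ep^2)\,.
\end{equation}
Thus the symmetric operator $V$ satisfies
$\|V\psi\|^2\le C\|\psi\|\,\|\psi\|_2$. By (\ref{Ell}) it has $H$-bound zero,
and $\Hd$ is self-adjoint on $D(H)$ by the Kato-Rellich theorem.

\smallskip\noindent{\em The intertwiner.}
Let $\tau_j=e^{i\ep\hp_j}$, that is, $(\tau_j\psi)(X)=\psi(X+\ep^2e_j)$. From
$|e^{ix}-1|\le|x|$ and $|e^{ix}-1-ix|\le x^2$ we obtain
\begin{equation}\label{tau}
\|(\tau_j-1)\psi\|_k\le\ep\,\|\psi\|_{k+1}\,,\qquad
\tau_j-1=i\ep\hp_j+O_2(\ep^2)\,.
\end{equation}
Conjugation by $\tau_j$ shifts the coefficients of $H$ by $\ep^2e_j$. The
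functions $H_{\rm e1}$ and $\Aext$ are Lipschitz, and the last term of
(\ref{Kin}) is $O_0(\ep^2)$ in any case. Hence
\begin{equation}\label{Htau}
[H,\tau_j]=(H-\tau_jH\tau_j^{-1})\,\tau_j=O_1(\ep^2)\,.
\end{equation}
The operator $B=\sum_jF_j(\tau_j-1)$ is bounded, preserves $D(H)$, and
satisfies $\|B\psi\|_k\le C\ep\|\psi\|_{k+1}$ for $k=0,1$. On $D(H)$,
\[
[H,B]=\sum_j\Big([\He,F_j](\tau_j-1)+[K,F_j](\tau_j-1)+F_j[H,\tau_j]\Big)
=-V+O_2(\ep^2)\,.
\]
Indeed, the first terms add up to $-V+O_2(\ep^2)$ by (\ref{Comm}), (\ref{V})
and (\ref{tau}). The others are $O_2(\ep^2)$ by (\ref{KG}), (\ref{tau}) and
(\ref{Htau}). For $J=1-B$, which is (\ref{Jglob}), it follows that
\[
\Hd J-JH=-V-[H,B]+VB=O_2(\ep^2)\,.
\]
Let $\psi\in D(H)$, $\psi_s=e^{-iHs/\ep}\psi$ and
$m_t=\sup_{|s|\le|t|}\|\psi_s\|_2$. Since $J-1=O_1(\ep)$, inequality
(\ref{Duh}) yields
\begin{equation}\label{Main}
\big\|\big(e^{-iHt/\ep}-e^{-i\Hd t/\ep}\big)\psi\big\|
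\le C\,\ep\,(1+|t|)\,m_t\,.
\end{equation}

\noindent{\em The size of $m_t$.}
By (\ref{Ell}), $m_t\le C(\|H\psi\|+\|\psi\|)$. As $H$ is bounded below
uniformly in $\ep$, this proves (\ref{TG2}).

For (\ref{TG1}) take a second solution $\varphi_s=e^{-iHs/\ep}\varphi$ with
$\varphi\in D(H)$ and $\|\varphi\|=1$. Both solutions are differentiable in
$\HH$, the function $K\psi_s$ is continuous by (\ref{Ell}), and $K$ is
symmetric. Therefore
\[
\frac{d}{ds}\langle\varphi_s,K\psi_s\rangle
=\frac i\ep\big(\langle H\varphi_s,K\psi_s\rangle
-\langle K\varphi_s,H\psi_s\rangle\big)
=\frac i\ep\langle\varphi_s,[H_{\rm e1},K]\psi_s\rangle\,,
\]
where $H_{\rm e0}$ drops out because it acts on the other tensor factor. By
(\ref{KG}) the right side has modulus at most $C\|\psi_s\|_1$. We integrate,
take the supremum over $\varphi$ and use (\ref{Ell}) to find
\[
m_t\le C\,\|\psi\|_2+C\,|t|\,\big(m_t\|\psi\|\big)^{1/2}\,.
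\]
Since $m_t$ is finite, $m_t\le C(1+|t|)^2\|\psi\|_2$. With (\ref{Main}) this
gives (\ref{TG1}) on $D(H)$, which is dense in $W^2(\R^n,\HE)$.\qed

\medskip\noindent{\em Remark.} Theorem \ref{TG} remains true under
{\bf H$_2$}. Replace $\partial_jP(X)$ in (\ref{F}) by
$\ep^{-1}(P(X+\ep e_j)-P(X))$. Then (\ref{Comm}) holds up to $O_0(\ep)$, while
$F_j$, $\nabla F_j$ and $\ep\Delta F_j$ are uniformly bounded. So
$[K,F_j]=O_1(\ep)$ as before, and the proof is unchanged.

\subsection{Locally isolated bands}

It remains to prove Proposition \ref{Prop}. We first compute the defect of an
arbitrary symbol as an intertwiner.

\begin{lemma}\label{Lem}
If $b$ is a $\DD$-valued symbol, then $\Op(b)$ maps $W^2(\R^n)$ into
$D(H^\ep)$, and on $W^2(\R^n)$
\[
H^\ep\Op(b)-\Op(b)\HBO
=(\He-E)\Op(b)-\ep\Op\big(iLb+p\cdot\Ageo\,b\big)+O(\ep^2)\,.
\]
\end{lemma}

\begin{proof}
Integration by parts in $y$ and differentiation in $X$ in (\ref{Op}) give
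\begin{equation}\label{R1}
\Op(b)\,\hp=\Op(p\,b)\,,\qquad[\hp,\Op(b)]=-i\ep\Op(\nabla_qb)\,.
\end{equation}
Together with (\ref{Mink}) this proves the mapping property.

For a scalar function $f(X)$ the commutator $[f,\Op(b)]$ is of the form
(\ref{Mink}), with kernel $(f(X)-f(X-\ep y))\,\check b(X,y)$. It is thus
$O(\ep)$ if $f\in\Cb^1$. For $f=E$ the first factor is
$\ep\,y\cdot\nabla E(X)+O(\ep^2|y|^2)$, and $y\,\check b$ is the kernel of
$\Op(i\nabla_pb)$. Using also (\ref{R1}), we obtain
\begin{equation}\label{R2}
\big[\tfrac12\hp^2+E,\Op(b)\big]=-i\ep\Op(Lb)+O(\ep^2)\,.
\end{equation}
For $A\in\Cb^1(\R^n,\R^n)$ we have $A\cdot\hp=\hp\cdot A+O(\ep)$, so the same
rules give
\begin{equation}\label{R3}
A\cdot\hp\,\Op(b)=A\cdot\Op(p\,b)+O(\ep)=\Op(b)\,A\cdot\hp+O(\ep)\,.
\end{equation}
Finally, by (\ref{Kin}),
\begin{align*}
H^\ep&=\tfrac12\hp^2+E+\ep\,\Aext\cdot\hp+(\He-E)+O(\ep^2)\,,\\
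\HBO&=\tfrac12\hp^2+E+\ep\,\Aext\cdot\hp+\ep\,\Ageo\cdot\hp+O(\ep^2)\,.
\end{align*}
Now apply (\ref{R2}), and (\ref{R3}) with $A=\Aext$ and with $A=\Ageo$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop}]
By (\ref{Reg}), $\chi=P\chi$ and $\eta_j:=iF_j\chi$ belong to
$\Cb^\infty(\Lambda,\DD)$. Differentiating $P\chi=\chi$ gives
$(\nabla P)\chi=P^\perp\nabla\chi$. Hence, by (\ref{Comm}),
\begin{equation}\label{eta}
(\He-E)\,\eta=i\,[\nabla P,P]\chi=iP^\perp\nabla\chi=i\nabla\chi+\Ageo\,\chi
\qquad\text{on }\Lambda-\delta\,.
\end{equation}

Enlarging $I$, we may assume $0\in I$. For $t\in I$ the function $a_t$ vanishes
off $\Phi^t(\Gamma)$. On that set $q\in\Lambda-\delta$ and
$|p|\le\sup_\Gamma|p|+|t|\,\|\nabla E\|_\infty$. All derivatives of positive
order of the vector field $(p,-\nabla E(q))$ are bounded. By Gronwall's lemma
the same is true of $\Phi^{-t}$, uniformly for $t\in I$. Moreover
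$(\partial_t+L)a_t=0$. Therefore
\[
b_t(q,p)=a_t(q,p)\,\big(\chi(q)+\ep\,p\cdot\eta(q)\big)\,,
\]
extended by zero for $q\notin\Lambda$, is a $\DD$-valued symbol, and so are
$\partial_tb_t$ and $\partial_t^2b_t$, with bounds uniform in $t\in I$ and
$\ep$. In particular $J_t=\Op(b_t)$, which is (\ref{Jloc}), is norm
differentiable, and
\begin{equation}\label{JU}
J_t=\UU^*\Op(a_t)+O(\ep)\,.
\end{equation}
By Lemma \ref{Lem}, $H^\ep J_t-J_t\HBO-i\ep\dot J_t=\Op(r_t)+O(\ep^2)$, where
\begin{align*}
r_t&=(\He-E)\,b_t-i\ep\,(\partial_t+L)\,b_t-\ep\,p\cdot\Ageo\,b_t\\
&=\ep\,a_t\;p\cdot\big((\He-E)\,\eta-i\nabla\chi-\Ageo\,\chi\big)
-\ep^2a_t\,\big(iL+p\cdot\Ageo\big)(p\cdot\eta)\,.
\end{align*}
The term of order $\ep$ vanishes by (\ref{eta}), so $\Op(r_t)=O(\ep^2)$. Now
(\ref{Duh}) gives
\[
e^{-iH^\ep t/\ep}J_0=J_t\,e^{-i\HBO t/\ep}+O(\ep)
\]
uniformly for $t\in I$, first on $W^2(\R^n)$ and then by density on
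$L^2(\R^n)$. In view of (\ref{JU}), this is (\ref{PropE}).
\end{proof}

\end{document}
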